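\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fo}{\mathfrak{o}}
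\newcommand{\fsl}{\mathfrak{sl}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Pic{\mathrm{Pic}}
\def\Cox{\mathrm{Cox}}
\def\ord{\mathrm{ord}}
\def\vol{\mathrm{vol}}
\def\divi{\mathrm{div}}

\begin{document}

\title[Conformal blocks with level structure]{Finite generation and the Verlinde formula for type A conformal blocks with level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that type A conformal blocks with a level structure along an arbitrary effective divisor on a smooth curve form a finitely generated algebra. We also prove that their dimensions depend only on the degree of the divisor, so the Verlinde formula remains valid when marked points collide. As an application, we extend a theorem of Mukai and of Castravet and Tevelev on invariants of $\GG_{a}^{2}$ to a class of non-diagonalizable pencils.
\end{abstract}

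\maketitle

\section{Introduction}

A \emph{conformal block} is a linear form on an integrable representation of an affine Lie algebra which is invariant under the currents of a curve (\cite{TUY89}). Let $C$ be a smooth projective curve of genus $g$ and let $p \in C$. Let $P_{\ell}$ be the set of dominant integral weights of $\fsl_{r}$ of level at most $\ell$. For $\mu \in P_{\ell}$, let $V_{\mu}$ be the irreducible $\fsl_{r}$-module, and let $H_{\ell, \mu}$ be the integrable module of level $\ell$ over the affine Lie algebra at $p$. If $D$ is an effective divisor on $C \setminus p$, we may ask for invariance only under the currents vanishing along $D$. This defines the space
\[
	\VV_{D, \ell, \mu}^{\dagger} :=
	\Hom_{\fsl_{r} \otimes \rH^{0}(C \setminus p,\, \cO(-D))}(H_{\ell, \mu}, \CC)
\]
of conformal blocks with a \emph{level structure} along $D$.

These spaces have a geometric meaning. Let $\cM_{D}$ be the moduli stack of rank $r$ bundles with a fixed determinant $\xi$ and a trivialization along $D$ (Definition \ref{def:level}), and let $\cL$ be the determinant line bundle. If $\xi = \cO$, then $\VV_{D, \ell, 0}^{\dagger} \cong \rH^{0}(\cM_{D}, \cL^{\ell})$. The other weights $\mu$ appear when we replace $D$ by $D + p$. For any $\xi$, we obtain a graded algebra
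\[
	\VV_{D}^{\dagger} := \bigoplus_{\ell \ge 0} \rH^{0}(\cM_{D}, \cL^{\ell}).
\]

When $D$ is reduced, the group $\SL_{r}(\cO_{D})$ is reductive, and $\VV_{D}^{\dagger}$ decomposes into ordinary conformal blocks. Its Hilbert function is then given by the Verlinde formula, and its finite generation is equivalent to a theorem of Moon and Yoo (\cite{MY17}, \cite{MY18}). When $D$ has multiple points, there is no such decomposition. As far as we know, both the finite generation and the dimension were open in general. In this paper we settle the two problems for every rank, genus, and divisor.

\begin{theorem}\label{thm:main}
For any effective divisor $D$ on $C$ and any $\xi$, the algebra $\VV_{D}^{\dagger}$ is finitely generated. It is Gorenstein and has rational singularities.
\end{theorem}

\subsection{Collision of marked points}

Let $N_{g, \ell}(\lambda^{0}, \cdots, \lambda^{n})$ be the Verlinde number, that is, the dimension of the space of ordinary conformal blocks of genus $g$ and level $\ell$ with the given weights.

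\begin{theorem}\label{thm:verlinde}
Let $D$ be any effective divisor of degree $n$ on $C \setminus p$. Then
\[
	\dim \VV_{D, \ell, \mu}^{\dagger} =
	\sum_{\lambda^{1}, \cdots, \lambda^{n} \in P_{\ell}}
	N_{g, \ell}(\mu, \lambda^{1}, \cdots, \lambda^{n})
	\prod_{i=1}^{n} \dim V_{\lambda^{i}}.
\]
\end{theorem}

For example, take $C = \PP^{1}$, $p = 0$, $\mu = 0$, and $D = 2\infty$. The left hand side is the dimension of the $C_{2}$-algebra of the affine vertex algebra, and the right hand side is that of its Zhu algebra. Their equality was conjectured by Gaberdiel and Gannon (\cite{GG09}) and proved by B.~Feigin, E.~Feigin, and Littelmann (\cite{FFL11}). For $E_{8}$ at level one, the two numbers are $4124$ and $1$. Thus Theorem \ref{thm:verlinde} does not extend to all simple Lie algebras.

\subsection{Hilbert's fourteenth problem}

Let $N$ be an $n \times n$ complex matrix. The group $\GG_{a}^{2}$ acts linearly on $\CC^{n} \oplus \CC^{n}$ by
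\begin{equation}\label{eqn:action}
	(s, t) \cdot (x, y) = (x,\; y + sx + tNx).
\end{equation}
If $N$ is diagonal with distinct eigenvalues, this is Nagata's action of $\GG_{a}^{2}$. Its invariant ring is finitely generated, by the work of Mukai (\cite{Muk05}) and of Castravet and Tevelev (\cite{CT06}). The analogous statement for $\GG_{a}^{3}$ is false (\cite{Muk01}). The genus zero case of our argument allows Jordan blocks of any size.

\begin{theorem}\label{thm:hilbert}
Suppose that each eigenvalue of $N$ either is semisimple or has at most two Jordan blocks. Then the invariant ring of the action \eqref{eqn:action} is finitely generated.
\end{theorem}

\subsection{Method of proof}

We replace a trivialization along $D$ by an arbitrary map from the bundle to a torsion sheaf $T$. After adding many points to the support of $T$, we identify the resulting algebra with the Cox ring of an open subset $\bN^{\circ}$ of a projective moduli space of framed sheaves (Section \ref{sec:codim}). We then find a variety of Fano type with the same Cox ring and apply \cite{BCHM10}. The use of auxiliary points and of a Fano type model is due to Moon and Yoo (\cite{MY17}, \cite{MY18}).

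The difficulty is at the boundary of $\bN^{\circ}$, where the sheaves acquire torsion and the moduli space may be singular. We show that a natural twisted volume form on $\bN^{\circ}$ has no pole on a smooth compactification (Proposition \ref{prop:discrepancy}). This reduces to a local statement, which we prove in Section \ref{sec:local} by counting lattices over a $p$-adic field.

For Theorem \ref{thm:verlinde} we need one more observation. Along each boundary divisor, either the volume form vanishes or the determinant of the framing has a pole. So every conformal block can be regarded as a twisted pluricanonical form, with a twist which is globally generated over a deformation of $D$. Such forms extend to the nearby fibers, as in the invariance of plurigenera (Section \ref{sec:collision}).

\subsection{Related works}

For ordinary conformal blocks, finite generation was also proved by Belkale and Gibney for $\fsl_{r}$ without marked points (\cite{BG19}), and by Wilson in types A and C (\cite{Wil21}). Zhang and Zhou treat parabolic principal bundles on smooth curves of genus at least three (\cite{ZZ26}).

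The study of coinvariants at colliding points goes back to B.~Feigin and Loktev (\cite{FL99}). For $\fsl_{2}$ on the projective line, dimension formulas like Theorem \ref{thm:verlinde} were obtained by algebraic and combinatorial methods in \cite{FKLMM01} and \cite{FJKLM04}. For general linear actions of $\GG_{a}^{2}$ we refer to \cite{H14}, where finite generation is proved in dimension at most five.

\subsection{Some questions}

Theorem \ref{thm:hilbert} does not cover all matrices, because our local estimate requires that $T$ be locally generated by at most $r$ elements.

\begin{question}
Is the invariant ring of \eqref{eqn:action} finitely generated for every $N$?
\end{question}

\begin{question}
For which simple Lie algebras does Theorem \ref{thm:verlinde} hold? Does Theorem \ref{thm:main} hold for all of them?
\end{question}

\subsection{Notation and conventions}

We work over $\CC$. The genus $g \ge 0$ is arbitrary and $r \ge 2$. We fix a line bundle $\xi$ of degree $d$ on $C$ and set $\chi = d + r(1-g)$. On varieties, line bundles are often written additively.

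\section{Moduli spaces of framed bundles and conformal blocks}

This section introduces the moduli spaces and collects the known results that we use.

\subsection{Moduli stacks of framed bundles}

Let $\cM$ be the stack of rank $r$ bundles $E$ on $C$ with an isomorphism $\det E \cong \xi$. It is smooth and irreducible. Let $\cL$ be the line bundle with fiber $\det R\Gamma(C, E)^{-1}$. Then
\begin{equation}\label{eqn:basic}
	\rH^{0}(\cM, \cO) = \CC, \qquad \Pic(\cM) = \ZZ \cL, \qquad
	\omega_{\cM} \cong \cL^{-2r}
\end{equation}
(\cite{LS97}, \cite[Section 4]{BH10}). There is a quasi-compact open substack of $\cM$ whose complement has codimension at least two. We may compute all the spaces of sections below over this substack, so their formation commutes with localization.

\begin{definition}
For a torsion sheaf $T$ on $C$, let $\cX_{T} \to \cM$ be the vector bundle parametrizing pairs $(E, \alpha : E \to T)$. We set
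\[
	R_{T} := \bigoplus_{\ell \in \ZZ} \rH^{0}(\cX_{T}, \cL^{\ell}).
\]
We say that $T$ is \emph{admissible} if each stalk of $T$ is generated by at most $r$ elements.
\end{definition}

\begin{definition}\label{def:level}
For an effective divisor $D$, let $T_{D} := (\cO^{r-1} \oplus \xi)|_{D}$. On $\cX_{T_{D}}$, the determinant $\det \alpha$ takes values in $\rH^{0}(\cO_{D})$. Let $\cM_{D} \subset \cX_{T_{D}}$ be the substack defined by $\det \alpha = 1$.
\end{definition}

Hecke modifications at a point outside $D$ cover $\cM_{D}$ by complete rational curves on which $\cL$ is positive. Hence $\rH^{0}(\cM_{D}, \cL^{\ell}) = 0$ for $\ell < 0$.

\begin{lemma}\label{lem:localization}
Let $A_{D}$ be the algebraic group of units of $\rH^{0}(\cO_{D})$, and let $\nu \in R_{T_{D}}$ be the norm of $\det \alpha$. Then $R_{T_{D}}[\nu^{-1}] \cong \VV_{D}^{\dagger} \otimes \cO(A_{D})$. In particular, the restriction map $R_{T_{D}} \to \VV_{D}^{\dagger}$ is surjective.
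\end{lemma}

\begin{proof}
The map $((E, \alpha), a) \mapsto (E, \mathrm{diag}(a, 1, \cdots, 1) \circ \alpha)$ identifies $\cM_{D} \times A_{D}$ with the locus $\nu \ne 0$. The last assertion follows because $\nu = 1$ on $\cM_{D}$.
\end{proof}

\subsection{Projective moduli spaces of framed sheaves}

Let $T$ be a torsion sheaf of length $\tau$, and set $\delta = \tau/2$. A \emph{framed sheaf} is a coherent sheaf $E$ of rank $r$ and determinant $\xi$ with a nonzero map $\alpha : E \to T$. Here $E$ may have torsion, and we do not fix an isomorphism $\det E \cong \xi$. For a subsheaf $F$, put $\epsilon(F) = 0$ if $\alpha|_{F} = 0$, and $\epsilon(F) = 1$ otherwise.

\begin{definition}
A framed sheaf is \emph{stable} if every subsheaf $0 \ne F \subsetneq E$ satisfies
\begin{equation}\label{eqn:stability}
	r(\deg F - \epsilon(F)\delta) < (\mathrm{rank}\, F)(d - \delta).
\end{equation}
\end{definition}

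Suppose that $\gcd(2d - \tau, 2r) = 1$, and let $s = \mathrm{rank}\, F$. An equality in \eqref{eqn:stability} forces $2r \mid s$ if $\epsilon(F) = 0$, and $2r \mid r - s$ if $\epsilon(F) = 1$. Comparing degrees, we find that $F = 0$ or $F = E$. Thus there is no strictly semistable framed sheaf.

\begin{theorem}[{\cite[Theorem 0.1 and Section 3]{HL95}}]\label{thm:HL}
If $\gcd(2d - \tau, 2r) = 1$, then stable framed sheaves have a projective fine moduli space $\bN_{T}$. Let $\cE \to T \boxtimes \cO$ be the universal family. Define $\cL$ as before, and define $\kappa$ by $\det \cE \cong \xi \boxtimes \kappa$. Then
\[
	\Theta := 2r\cL + (2\chi - \tau)\kappa
\]
is ample on $\bN_{T}$.
\end{theorem}

\begin{remark}\label{rem:HL}
The last assertion rewrites the polarization of \cite{HL95}. Let $h = \deg \cO_{C}(1)$ and $P(j) = \chi + rhj$. Set $\eta_{j} = \det R\Gamma(\cE(j)) = -\cL + hj\kappa$. For $l \gg m \gg 0$, the moduli space is the quotient by $\SL_{P(m)}$ of a closed subscheme of a product of a Quot scheme and a projective space. The linearization is $\cO(n_{1}, n_{2})$, where $n_{2}/n_{1} = \delta(P(l) - P(m))/(P(m) - \delta)$. It descends to $n_{1}\eta_{l} - \frac{n_{1}P(l) + n_{2}}{P(m)}\eta_{m}$, which is a positive multiple of
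\[
	(P(m) - \delta)\eta_{l} - (P(l) - \delta)\eta_{m} = \tfrac{1}{2}h(l - m)\Theta.
\]
The bounds on $m$ and $l$ are uniform in $T$ when $\tau$ is fixed. So the same construction applies to a flat family of torsion sheaves, and it gives a moduli space which is projective over the base.
\end{remark}

Let $\bN_{T}^{\circ} \subset \bN_{T}$ be the open subset where $E$ is locally free, and let $\cX_{T}^{s} \subset \cX_{T}$ be the stable locus. Then $\cX_{T}^{s} \to \bN_{T}^{\circ}$ is the $\GG_{m}$-torsor of trivializations of $\kappa$. In particular, $\bN_{T}^{\circ}$ is smooth and irreducible if it is nonempty.

\subsection{Conformal blocks with level structure}

Here we take $\xi = \cO$. The group $\SL_{r}$ acts on $\cM_{D+p}$ by changing the frame at $p$.

\begin{proposition}\label{prop:blocks}
For $\mu \in P_{\ell}$, the space $\VV_{D, \ell, \mu}^{\dagger}$ is finite dimensional. It is the multiplicity space of $V_{\mu}$ in $\rH^{0}(\cM_{D+p}, \cL^{\ell})$.
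\end{proposition}

\begin{proof}
This is the argument of \cite{BL94} and \cite{LS97}. Let $A = \cO(C \setminus p)$, let $I \subset A$ be the ideal of $D$, and let $J = \SL_{r}(\cO_{D})$. The affine Lie algebra is spanned by $\fsl_{r} \otimes I$, its non-negative part, and finitely many root vectors acting locally nilpotently. By the Poincar\'e--Birkhoff--Witt theorem, $Q := H_{\ell, \mu}/(\fsl_{r} \otimes I)H_{\ell, \mu}$ is finite dimensional. Since $J$ is perfect and simply connected, the action of $\fsl_{r}(\cO_{D})$ on $Q$ integrates to an algebraic action of $J$.

We use three results from these references. The stack of bundles with a full flag at $p$ is the quotient of the affine flag variety by $\SL_{r}(A)$. The line bundle of weight $(\ell, \mu)$ on the affine flag variety has $H_{\ell, \mu}^{*}$ as its space of sections. Finally, $\SL_{r}(A)$ is an integral ind-group, so invariance may be tested on its Lie algebra. Adding the level structure amounts to taking the product with $J$ before passing to the quotient. Thus the multiplicity space is
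\[
	\Hom_{\fsl_{r} \otimes A}(H_{\ell, \mu}, \cO(J)) = \Hom_{J}(Q, \cO(J)) = Q^{*}. \qedhere
\]
\end{proof}

\section{Codimension of the unstable locus}\label{sec:codim}

We now enlarge a given torsion sheaf until the unstable locus has no effect on sections. The dimension count is analogous to those for parabolic bundles in \cite[Section 5]{Sun00} and \cite[Section 3]{MY18}.

\begin{definition}
Let $T_{0}$ be a torsion sheaf of length $\tau_{0}$. An \emph{enlargement} of $T_{0}$ is a sheaf $T = T_{0} \oplus \bigoplus_{i=1}^{n} \cO_{x_{i}}$, where the $x_{i}$ are distinct points outside the support of $T_{0}$, such that $n \ge \tau_{0} + 2r^{2} + 4$ and $\gcd(2d - \tau_{0} - n, 2r) = 1$.
\end{definition}

Enlargements exist, and they are admissible if $T_{0}$ is.

\begin{proposition}\label{prop:codim}
If $T$ is an enlargement, then $\cX_{T} \setminus \cX_{T}^{s}$ has codimension at least two.
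\end{proposition}

\begin{proof}
Note that $\delta \ge n - \delta \ge r^{2} + 2$. For a subbundle $F \subset E$ of rank $s$, set $t = r \deg F - sd$. The stack of pairs $F \subset E$ with given $s$ and $t$ is representable over $\cM$. Its dimension is
\[
	\dim \cM + \chi(F^{\vee} \otimes E/F) = \dim \cM - t - s(r-s)(g-1) \le \dim \cM - t + r^{2}.
\]
Suppose that $(E, \alpha) \in \cX_{T}$ is not stable. Let $F'$ be a subsheaf violating \eqref{eqn:stability}, or let $F' = E$ if $\alpha = 0$. Let $F$ be the saturation of $F'$.

If $\epsilon(F') = 1$, then $s < r$ and $t \ge (r - s)\delta$. Such points lie in a locus of codimension at least $\delta - r^{2} \ge 2$.

If $\epsilon(F') = 0$, let $c$ be the number of the $x_{i}$ at which $\alpha|_{F}$ is nonzero. Then $\deg F' \le \deg F - c$, so $t \ge rc - s\delta \ge s(c - \delta)$. The vanishing of $\alpha|_{F}$ at the other $x_{i}$ imposes $s(n - c)$ independent linear conditions on $\alpha$. So the codimension is at least
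\[
	t - r^{2} + s(n - c) \ge s(n - \delta) - r^{2} \ge 2.
\]
The closed substack $\cX_{T} \setminus \cX_{T}^{s}$ is covered by countably many of these loci.
\end{proof}

\begin{corollary}\label{cor:cox}
If $T$ is an enlargement, then
\[
	\Pic(\bN_{T}^{\circ}) = \ZZ\cL \oplus \ZZ\kappa, \qquad
	\Cox(\bN_{T}^{\circ}) = R_{T}, \qquad
	\rH^{0}(\bN_{T}^{\circ}, \cO) = \CC.
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:codim}, $\cX_{T}^{s}$ and $\cX_{T}$ have the same line bundles and the same sections. By \eqref{eqn:basic}, their Picard group is $\ZZ\cL$ and their units are constant. The first two claims follow because $\cX_{T}^{s}$ is the torsor of $\kappa$. A function on $\bN_{T}^{\circ}$ gives a function on $\cX_{T}$ which is invariant under the scaling of $\alpha$. It comes from $\cM$, so it is constant.
\end{proof}

\section{A local estimate}\label{sec:local}

In this section we study a fiber of $\cX_{T} \to \cM$. Let $T$ be admissible and choose $D$ such that $T$ is an $\cO_{D}$-module.

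\subsection{Minors of a framing}

Let $W = \rH^{0}(T)^{r}$ and let $du$ be a translation invariant volume form on $W$. A point $u = (u_{1}, \cdots, u_{r}) \in W$ defines a linear map $\rH^{0}(\cO_{D})^{r} \to \rH^{0}(T)$. Let $\Sigma \subset \cO(W)$ be the span of its minors of all sizes, including the constant $1$. This space is stable under the translations of $W$.

Let $\fo$ be a discrete valuation ring, and let $u$ be a point of $W$ over its fraction field. Let $\Lambda_{0} = \rH^{0}(T) \otimes \fo$, and let $\Lambda(u)$ be the $(\cO_{D} \otimes \fo)$-module generated by $\Lambda_{0}$ and $u_{1}, \cdots, u_{r}$. By the theory of elementary divisors, the largest pole order of an element of $\Sigma$ at $u$ is
\begin{equation}\label{eqn:length}
	e(u) := \mathrm{length}_{\fo}\, \Lambda(u)/\Lambda_{0}.
\end{equation}

Both $W$ and $\Sigma$ are products over the support of $T$. After we choose a local coordinate and a Jordan basis at $x$, the factor $W_{x}$ is defined over $\ZZ$. Take a smooth projective compactification $\overline{W}_{x}$ over $\QQ$ on which the minors define a morphism. Let $\overline{W} = \prod_{x} \overline{W}_{x}$, and let $H$ be the polar divisor of a general element of $\Sigma$. Its support is $\overline{W} \setminus W$. Set
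\[
	B_{W} := \divi(du) + 2rH.
\]

\begin{proposition}\label{prop:local}
\begin{enumerate}
\item The divisor $B_{W}$ is effective.
\item Let $G$ be a component of $H$ coming from $\overline{W}_{x}$, and suppose that $G$ does not occur in $B_{W}$. Then $T_{x}$ is not of length one. If $T_{x} = \cO_{D, x}^{r}$, then some coordinate of $\det u \in \cO_{D, x}$ has a pole along $G$.
\end{enumerate}
\end{proposition}

\subsection{Counting lattices}

Let $F$ be a $p$-adic field with ring of integers $\fo$, uniformizer $\varpi$, and residue field of order $q$. Let $R = \fo[t]/(t^{m})$. Let $V$ be a finite dimensional $F[t]/(t^{m})$-module with a Haar measure $du$. The count of ideals below is a special case of the computation in \cite{Ros17}.

\begin{lemma}\label{lem:onevector}
There is a constant $c$, depending only on $q$ and $m$, with the following property. If a lattice $\Lambda \subset V$ is an $R$-module generated by at most $k$ elements, then
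\[
	\int_{V} \vol(\Lambda + Ru)^{-k-1}\, du \le c \cdot \vol(\Lambda)^{-k}.
\]
\end{lemma}

\begin{proof}
The integral equals $\vol(\Lambda)^{-k} \sum_{u \in V/\Lambda} |R/\mathrm{Ann}(u)|^{-k-1}$. The kernel and the cokernel of $t$ on $\Lambda/\varpi\Lambda$ have the same dimension. So $\Lambda^{*} = \Hom_{\fo}(\Lambda, \fo)$ is also generated by at most $k$ elements. For an ideal $I$ of finite index, the elements of $V/\Lambda$ killed by $I$ form the dual group of $\Lambda^{*}/I\Lambda^{*}$. There are at most $|R/I|^{k}$ of them. Hence it suffices to show that $c := \sum_{I} |R/I|^{-1}$ is finite.

Let $I_{i} = I \cap t^{i}R$ and write $I_{i}/I_{i+1} = \varpi^{a_{i}} t^{i} \fo$. Then $a_{0} \ge \cdots \ge a_{m-1} \ge 0$ and $|R/I| = q^{a_{0} + \cdots + a_{m-1}}$. Given $I_{i+1}$ and $a_{i}$, the ideal $I_{i}$ is determined by an element $h \in t^{i+1}R/I_{i+1}$ such that $t(\varpi^{a_{i}}t^{i} + h) \in I_{i+1}$. Two such elements differ by an element of the kernel of $t$ on the finite group $t^{i+1}R/I_{i+1}$. For $i \le m-2$, this kernel has the same order $q^{a_{i+1}}$ as the cokernel. So at most $|R/I|\, q^{-a_{0}}$ ideals have the given exponents, and
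\[
	c \le \sum_{a_{0} \ge 0} (a_{0} + 1)^{m-1} q^{-a_{0}} < \infty. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We may assume that $T$ is supported at one point.

Let $V = \rH^{0}(T) \otimes F$, and normalize the measure by $\vol(\Lambda_{0}) = 1$. For $u \in V^{r} = W(F)$, set $\Lambda_{i} = \Lambda_{0} + Ru_{1} + \cdots + Ru_{i}$. Since $T$ is admissible, $\Lambda_{i-1}$ is generated by at most $r + i - 1$ elements. By Lemma \ref{lem:onevector},
\[
	\int_{V} \vol(\Lambda_{i})^{-(r+i)}\, du_{i} \le c \cdot \vol(\Lambda_{i-1})^{-(r+i-1)}.
\]
Integrating over $u_{r}, \cdots, u_{1}$ in this order, we obtain
\begin{equation}\label{eqn:integral}
	\int_{W(F)} q^{-2r e(u)}\, du \le c^{r} < \infty.
\end{equation}
Suppose that $B_{W}$ has a component with coefficient $a \le -1$. Choose a $\overline{\QQ}$-point of this component at which the support of $H$ is smooth, and choose $F$ over which this point is defined. In analytic coordinates $y$ at this point, the measure in \eqref{eqn:integral} is a constant multiple of $|y_{1}|^{a}\, dy$. It has infinite mass, a contradiction. This proves (1).

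If $T$ has length one, then $W$ is compactified by $\PP^{r}$, where $\divi(du) + 2rH$ is $r - 1$ times the hyperplane at infinity. Thus every component of $H$ occurs in $B_{W}$.

Now let $T = \cO_{D}^{r}$. For a divisorial valuation $v$ of $\CC(W)$, the number $\ord_{v}(du) + 2r e$ does not depend on a model. By (1), it is positive if $v$ is exceptional over $\overline{W}$. So there are only finitely many $v$ with $e > 0$ for which it vanishes. The translation group permutes them. This group is divisible, so it fixes each of them, and in particular it fixes $\ord_{G}$.

Suppose that the coordinates of $\det u$ are regular along $G$. Then so are their translates, and hence so are their partial derivatives of all orders. Differentiating $r - 1$ times with respect to the constant terms of suitable entries, we recover any given entry of $u$ up to sign. Thus all coordinates of $W$ are regular along $G$, which is absurd.
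\end{proof}

\section{Finite generation}\label{sec:finite}

In this section we prove Theorems \ref{thm:main} and \ref{thm:hilbert}. Let $T$ be an enlargement of an admissible sheaf $T_{0}$. We write $\bN = \bN_{T}$ and $\bN^{\circ} = \bN_{T}^{\circ}$.

\subsection{A twisted volume form}\label{ssec:form}

The bundle $\Hom(E, T)$ on $\cM$ is filtered by the bundles $E_{x}^{\vee}$, so its determinant is trivial. By \eqref{eqn:basic}, there is a nowhere vanishing section $\widetilde{\omega}$ of $\omega_{\cX_{T}} \otimes \cL^{2r}$. It has weight $r\tau$ under the scaling of $\alpha$.

Multiplication by $c \in \CC^{*}$ is an isomorphism $(E, c\alpha) \to (E, \alpha)$. It acts on $\cL$ by $c^{-\chi}$ and on $\kappa$ by $c^{r}$, hence on $\Theta$ by $c^{-r\tau}$. Therefore a local section of $\Theta$ pulls back to a section of $\cL^{2r}$ on $\cX_{T}^{s}$ of the same weight $r\tau$. It follows that $\widetilde{\omega} = \omega \wedge dz/z$, where $z$ is a fiber coordinate of $\cX_{T}^{s} \to \bN^{\circ}$ and
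\[
	\omega \in \rH^{0}(\bN^{\circ}, K_{\bN^{\circ}} + \Theta)
\]
is nowhere vanishing.

If $T_{0} = T_{D}$, the determinant of the component $E \to T_{D}$ of the framing is a section of $\kappa^{-1} \otimes \rH^{0}(\cO_{D})$ on $\bN^{\circ}$. We denote it by $\det \alpha$ as before.

\begin{proposition}\label{prop:discrepancy}
Let $Y$ be a smooth projective compactification of $\bN^{\circ}$ such that the inclusion $\bN^{\circ} \subset \bN$ extends to a morphism $Y \to \bN$. Regard $\omega$ as a rational section of $K_{Y} + \Theta$, and let $G \subset Y \setminus \bN^{\circ}$ be a prime divisor.
\begin{enumerate}
\item We have $\ord_{G}\, \omega \ge 0$.
\item If $T_{0} = T_{D}$ and $\ord_{G}\, \omega = 0$, then $\det \alpha$ has a pole along $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textsf{Step 1.}
Let $\fo = \cO_{Y, G}$, and let $(\cE, \alpha)$ be the universal family on the regular surface $C \times \mathrm{Spec}\, \fo$. The sheaf $\cE$ is flat over $\fo$ and its generic fiber is locally free. So it is torsion free, and $\cE' = \cE^{\vee\vee}$ is locally free. Let $e' = \mathrm{length}_{\fo}\, \cE'/\cE$. We have $e' > 0$, because the inverse image of $\bN^{\circ}$ in $Y$ is $\bN^{\circ}$. The two sheaves have the same determinant, and
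\begin{equation}\label{eqn:hull}
	\cL(\cE) = \cL(\cE') + e'G.
\end{equation}
Over the fraction field, $\alpha$ is also a framing of $\cE'$. Let $e$ be its invariant \eqref{eqn:length}. The module $\Lambda(\alpha)/\Lambda_{0}$ is a quotient of $\cE'/\cE$, so $e \le e'$.

\textsf{Step 2.}
Let $Y_{1}$ be the torsor of $\kappa$ over a small neighborhood of the generic point of $G$. Then $\cE'$ defines a morphism $Y_{1} \to \cM$. Away from $G$, it lifts to an open embedding into $\cX_{T}$.

Choose a smooth chart $P \to \cM$ whose image contains the image of the generic point of the inverse image of $G$. After shrinking $P$, we may trivialize $\cL$, the canonical bundle of $P$, and the universal bundle along a divisor killing $T$. Then $P \times_{\cM} \cX_{T} \cong P \times W$. Let $Y_{2} = Y_{1} \times_{\cM} P$, and let $G_{2}$ be a component of the inverse image of $G$ in $Y_{2}$. Since $\overline{W}$ is proper, we obtain a morphism
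\[
	\varphi : Y_{2} \to P \times \overline{W}
\]
near the generic point of $G_{2}$. It is an open embedding away from $G_{2}$.

The map $Y_{2} \to Y_{1}$ is smooth, and $\omega_{Y_{2}/Y_{1}}$ is the pull-back of $\omega_{P/\cM}$. The product of $\widetilde{\omega}$ with a generator of $\omega_{P/\cM}$ is $dp \wedge du$ times a generator of $\cL(\cE')^{2r}$, where $dp$ is a volume form on $P$. By \eqref{eqn:hull},
\[
\begin{split}
	\ord_{G}\, \omega &= \ord_{G_{2}}\, \varphi^{*}(dp \wedge du) + 2re' \\
	&= \ord_{G_{2}}\, \mathrm{Jac}(\varphi) + \ord_{G_{2}}\, \varphi^{*}B_{W} + 2r(e' - e).
\end{split}
\]
The three terms are non-negative by Proposition \ref{prop:local} and \textsf{Step 1}. This proves (1).

\textsf{Step 3.}
Suppose that all three terms vanish. Then $e = e' > 0$, and $\varphi$ is a local isomorphism at the generic point of $G_{2}$. So it identifies $G_{2}$ with a component of $P \times H$ which does not occur in $P \times B_{W}$. By Proposition \ref{prop:local} (2), this component does not come from an auxiliary point, and $\det u$ has a pole along it. Since $\det u$ and $\det \alpha$ differ by a unit of $\cO_{D} \otimes \cO_{P}$, we obtain (2).
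\end{proof}

\subsection{Proof of finite generation}

Recall that a projective variety $Y$ is of \emph{Fano type} if $-(K_{Y} + \Delta)$ is ample for some klt pair $(Y, \Delta)$.

\begin{theorem}\label{thm:framed}
For any admissible $T_{0}$, the algebra $R_{T_{0}}$ is finitely generated. It is Gorenstein and has rational singularities.
\end{theorem}

\begin{proof}
Take $Y$ as in Proposition \ref{prop:discrepancy} such that $\partial = Y \setminus \bN^{\circ}$ is a simple normal crossing divisor. Then $B = \divi(\omega)$ is effective and is supported on $\partial$. The class $\Theta$ is big and semiample on $Y$. So there are $\Delta \sim_{\QQ} \Theta$ and a rational $\varepsilon > 0$ such that $(Y, \Delta + \varepsilon\partial)$ is klt. We have
\[
	K_{Y} + \Delta + \varepsilon\partial \sim_{\QQ} B + \varepsilon\partial.
\]
This divisor has Iitaka dimension zero, because $\rH^{0}(\bN^{\circ}, \cO) = \CC$.

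A klt pair with a big boundary and a pseudo-effective log canonical class has a log terminal model, on which this class is semiample (\cite[Theorem 1.2 and Corollary 3.9.2]{BCHM10}). Let $Y \dashrightarrow Y'$ be this model. The image of $B + \varepsilon\partial$ is effective and semiample of Iitaka dimension zero, so it vanishes. On the other hand, any contracted divisor lies in the stable base locus, hence in $\partial$. Thus $Y'$ is isomorphic to $\bN^{\circ}$ in codimension one. It carries a klt pair with a big boundary and a trivial log canonical class, so it is of Fano type.

By Corollary \ref{cor:cox}, $R_{T} = \Cox(Y')$. This ring is finitely generated (\cite[Corollary 1.3.2]{BCHM10}), log terminal (\cite[Theorem 1.1]{GOST15}), and factorial (\cite[Corollary 1.2]{EKW04}).

The degree in the framing at the auxiliary points is a non-negative grading of $R_{T}$, and $R_{T_{0}}$ is its degree zero part. So $R_{T_{0}}$ is finitely generated and factorial. It is a direct summand of $R_{T}$, so it has rational singularities (\cite{Bou87}). A Cohen--Macaulay factorial algebra of finite type is Gorenstein.
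\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:framed} to $T_{D}$. By Lemma \ref{lem:localization}, $\VV_{D}^{\dagger}$ is a quotient of $R_{T_{D}}$. Moreover, the product of its spectrum with the smooth variety $A_{D}$ is open in $\mathrm{Spec}\, R_{T_{D}}$.
\end{proof}

\subsection{Invariants of the additive plane}

The relation between Nagata's action and rank two bundles on $\PP^{1}$ goes back to Mukai (\cite{Muk05}).

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
Take $C = \PP^{1}$, $r = 2$, and $\xi = \cO(1)$. Let $T_{0}$ be the torsion sheaf on $\mathbb{A}^{1}$ given by $\CC^{n}$, on which the coordinate $z$ acts by $N$. The stratum of $\cO(-a) \oplus \cO(a+1)$ has codimension $2a$ in $\cM$. So we may compute $R_{T_{0}}$ over the open stratum of $E_{0} = \cO \oplus \cO(1)$.

The automorphism group of this point is $\GG_{m} \ltimes \GG_{a}^{2}$, where $\GG_{a}^{2} = \Hom(\cO, \cO(1))$ consists of the polynomials $s + tz$. Its action on $\Hom(E_{0}, T_{0}) = \CC^{n} \oplus \CC^{n}$ is \eqref{eqn:action}. The element $\mathrm{diag}(c^{-1}, c)$ acts on $\det \rH^{0}(E_{0})$ by $c$. Hence the powers of $\cL$ give all the characters of $\GG_{m}$, and
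\[
	R_{T_{0}} \cong \cO(\CC^{n} \oplus \CC^{n})^{\GG_{a}^{2}}.
\]
If each eigenvalue has at most two Jordan blocks, then $T_{0}$ is admissible and Theorem \ref{thm:framed} applies.

A semisimple eigenvalue of multiplicity $k > 2$ contributes a summand $\mathrm{Mat}_{k \times 2}$. The group $\GG_{a}^{2}$ acts on it through right multiplication by $\GL_{2}$, and
\[
	\cO(\mathrm{Mat}_{k \times 2}) \cong
	\left(\cO(\mathrm{Mat}_{k \times 2}) \otimes \cO(\mathrm{Mat}_{2 \times 2})[\det{}^{-1}]\right)^{\GL_{2}},
\]
where $\GG_{a}^{2}$ acts only on the second factor. Replace each such multiplicity by two. The new invariant ring is finitely generated by the previous case. We recover the original one by inverting the determinants, adjoining variables, and taking invariants under a product of copies of $\GL_{2}$. These operations preserve finite generation.
\end{proof}

\section{Colliding points}\label{sec:collision}

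In this section we let the divisor move, and we prove Theorem \ref{thm:verlinde}.

\subsection{An extension theorem}

The following is a known variant of the invariance of plurigenera. The method is due to Siu, with contributions of Nakayama, P\u{a}un, and Takayama (\cite{Siu02}, \cite{Nak04}, \cite{Pau07}, \cite{Tak07}). We include a proof of the form that we need.

\begin{proposition}\label{prop:extension}
Let $f : Y \to U$ be a surjective projective morphism from a smooth variety to a smooth affine curve, and let $S$ be a smooth component of a fiber. Let $M$ be a globally generated line bundle on $Y$. Suppose that $M \sim_{\QQ} A' + F$, where $A'$ is ample and $F$ is an effective $\QQ$-divisor not containing $S$. Then for every $m \ge 1$, the restriction map
\[
	\rH^{0}(Y, m(K_{Y} + S) + M) \to \rH^{0}(S, mK_{S} + M|_{S})
\]
is surjective.
\end{proposition}

\begin{proof}
\textsf{Step 1.}
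Let $N$ be a line bundle on $Y$ whose base ideal $\mathfrak{b}$ does not vanish along $S$. We claim that every section of $\cO_{S}(K_{S} + N) \otimes \mathfrak{b}\cO_{S}$ extends to a section of $K_{Y} + S + N$. By passing to a log resolution, we may assume that $N$ is globally generated. Then $R^{1}f_{*}(K_{Y} + N)$ is torsion free (\cite[Theorem 10.19]{Kol95}). Since $S$ is contained in a fiber, $\rH^{1}(K_{Y} + N) \to \rH^{1}(K_{Y} + S + N)$ is injective. The claim follows.

\textsf{Step 2.}
Set $L = m(K_{Y} + S) + M$ and let $0 \ne s \in \rH^{0}(S, L)$. Choose an ample $A$ such that $\rH^{0}(Y, A) \to \rH^{0}(S, A)$ is surjective and $A|_{S} + jK_{S}$ is globally generated for $0 \le j < m$. We show that, for $k \ge 0$ and $0 \le j < m$, every element of $s^{k} \cdot \rH^{0}(S, A + jK_{S})$ extends to
\[
	N_{k, j} = kL + j(K_{Y} + S) + A.
\]
This is true for $(k, j) = (0, 0)$. If it is true for $(k, j)$, then the base ideal of $N_{k, j}$, restricted to $S$, contains the ideal of $s^{k}$. For $j < m - 1$, \textsf{Step 1} gives the case $(k, j+1)$. For $j = m - 1$, we apply \textsf{Step 1} to $N_{k, j} + M$ and obtain the case $(k+1, 0)$.

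\textsf{Step 3.}
Fix $0 \ne t \in \rH^{0}(S, A)$, and let $G_{k}$ be the divisor of an extension of $s^{k}t$. Set $\Gamma = \frac{m-1}{mk}G_{k} + \varepsilon F$, where $\varepsilon > 0$ is small and $k$ is large in terms of $\varepsilon$. Then
\[
	L - K_{Y} - S - \Gamma \sim_{\QQ}
	\left(\tfrac{1}{m} - \varepsilon\right)M + \varepsilon A' - \tfrac{m-1}{mk}A
\]
is ample. We also have $\Gamma|_{S} \le \divi(s) + \Gamma'$, where $\Gamma' = \frac{1}{k}\divi(t) + \varepsilon F|_{S}$ and $(S, \Gamma')$ is klt. So $s$ lies in the multiplier ideal of $\Gamma|_{S}$. By the adjoint ideal sequence and Nadel vanishing (\cite[Sections 9.4 and 9.5]{Laz04}), $s$ extends to $Y$.
\end{proof}

\subsection{Deformation of conformal blocks}

Let $U$ be a smooth connected affine curve, and let $\cD \subset C \times U$ be a relative effective divisor with fibers $D_{b}$. Let $\cM_{\cD} \to U$ be the smooth stack with fibers $\cM_{D_{b}}$.

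\begin{theorem}\label{thm:deformation}
For every $b \in U$ and every $\ell$, the restriction map $\rH^{0}(\cM_{\cD}, \cL^{\ell}) \to \rH^{0}(\cM_{D_{b}}, \cL^{\ell})$ is surjective.
\end{theorem}

\begin{proof}
\textsf{Step 1.}
We may shrink $U$ around $b$. Choose auxiliary points which define an enlargement of $T_{D_{b'}}$ for every $b' \in U$. Let $T$ be the enlargement at $b$. By Remark \ref{rem:HL}, we have a projective family $\cN \to U$ on which $\Theta$ is ample. Its locally free locus $\cN^{\circ}$ is smooth over $U$, with fiber $\bN^{\circ} = \bN_{T}^{\circ}$ over $b$.

It suffices to extend any section $s \in \rH^{0}(\bN^{\circ}, L)$ to $\cN^{\circ}$, where $L \in \ZZ\cL \oplus \ZZ\kappa$. Indeed, such sections span $R_{T}$ by Corollary \ref{cor:cox}. Their extensions are defined on the whole relative stack of framed bundles by Proposition \ref{prop:codim}. We may then restrict them to $\cM_{\cD}$, by setting the auxiliary framings to zero and $\det \alpha$ to one. The resulting map $R_{T} \to \VV_{D_{b}}^{\dagger}$ is surjective by Lemma \ref{lem:localization}.

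\textsf{Step 2.}
Choose a basis of $\cO(\cD)$ over $\cO(U)$. Let $\sigma_{i} \in \rH^{0}(\cN^{\circ}, -\kappa)$ be the coordinates of $\det \alpha$. Take a resolution $Y$ of the closure of $\cN^{\circ}$ which is an isomorphism over $\cN^{\circ}$. We may assume that the closure $S$ of $\bN^{\circ}$ in $Y$ is smooth. We may also assume that $\cO_{Y}(-\kappa)$ and the rational sections $\sigma_{i}$ generate an invertible sheaf $\cO_{Y}(-\kappa + \Pi)$. Here $\Pi$ is effective and is disjoint from $\cN^{\circ}$.

Fix $k$ such that $k\Theta$ and $k\Theta + \kappa$ are globally generated on $\cN$. Then $k\Theta + \Pi$ is globally generated on $Y$, by the sections of $k\Theta$ and by the products of the $\sigma_{i}$ with the sections of $k\Theta + \kappa$.

\textsf{Step 3.}
Let $B$ be the divisor of $\omega$ on $S$. By Proposition \ref{prop:discrepancy}, $B$ is effective, and every prime divisor in $S \setminus \bN^{\circ}$ occurs in $B + \Pi|_{S}$. So the polar divisor of $s$ on $S$ is at most $a(B + \Pi|_{S})$ for some integer $a > 0$. Choose $m \ge a$ such that $L + (m - ak)\Theta$ is very ample on $\cN$, and set
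\[
	M = L + m\Theta + a\Pi = \bigl(L + (m - ak)\Theta\bigr) + a(k\Theta + \Pi).
\]
The map $Y \to \cN$ is an embedding near the generic point of $S$. Hence $M$ satisfies the assumptions of Proposition \ref{prop:extension}. Multiplication by $\omega^{m}$ identifies $L + mB + a\Pi|_{S}$ with $mK_{S} + M|_{S}$. So $s\omega^{m}$ is regular on $S$, and it extends to a section of $m(K_{Y} + S) + M$.

The construction of $\omega$ in Section \ref{ssec:form} works over $U$. Indeed, the determinant of $\Hom(E, T_{\cD})$ depends only on the norm of $\det E$ along $\cD$, so it comes from $U$. Thus, after shrinking $U$, there is a trivialization of $K_{Y} + S + \Theta$ on $\cN^{\circ}$ whose residue along $\bN^{\circ}$ is $\omega$. Dividing our section by its $m$-th power, we obtain the desired extension of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:verlinde}]
Take $\xi = \cO$. Choose a family of effective divisors $D_{b}$ on $C \setminus p$, over a curve $U$ as above, which contains both $D$ and a reduced divisor. Let $\cD$ be the family $D_{b} + p$. Let $\cV$ be the multiplicity space of $V_{\mu}$ in $\rH^{0}(\cM_{\cD}, \cL^{\ell})$. It is a torsion free $\cO(U)$-module. By Proposition \ref{prop:blocks} and Theorem \ref{thm:deformation},
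\[
	\cV/\mathfrak{m}_{b}\cV \cong \VV_{D_{b}, \ell, \mu}^{\dagger}
\]
for every $b \in U$.

We claim that this space has dimension $\mathrm{rank}\, \cV$. It has at most this dimension because $\cV$ is torsion free. For the converse, note that a section of $\cM_{\cD} \to U$ passes through every closed point. This is because a bundle with trivial determinant on the affine curve $\cD$ is trivial, and elementary matrices lift from a fiber to $\cD$. Evaluation along these sections embeds $\cV$ into a product of invertible modules. So a saturated submodule of finite rank embeds into a finite product, and it is therefore finitely generated and projective. Its fiber at $b$ injects into $\cV/\mathfrak{m}_{b}\cV$. This proves the claim.

We may thus assume that $D = q_{1} + \cdots + q_{n}$ is reduced, and this case is classical. The space $\VV_{D, \ell, \mu}^{\dagger}$ is a finite dimensional module over $\fsl_{r}^{\oplus n}$. The multiplicity of $\bigotimes_{i} V_{\lambda^{i}}$ in it is the dimension of the space of coinvariants of $H_{\ell, \mu} \otimes \bigotimes_{i} V_{\lambda^{i}}$ under $\fsl_{r} \otimes \cO(C \setminus p)$. If all $\lambda^{i}$ lie in $P_{\ell}$, this is $N_{g, \ell}(\mu, \lambda^{1}, \cdots, \lambda^{n})$ (\cite[Section 2]{Bea96}). If $\lambda^{i} \notin P_{\ell}$, it is zero, since the corresponding line bundle on the stack of parabolic bundles pulls back to a non-dominant line bundle on the affine flag variety at $q_{i}$. Summing over all weights gives the formula.
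\end{proof}

\end{document}
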